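\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Lattice-independent control of transport in higher dimensional systems with zero-mean driving fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study how far an ac force can steer a Brownian particle through an unknown periodic potential. Quasiperiodic driving is known to decouple the transverse directions of a mirror-symmetric lattice at lowest order in the driving amplitude. We show that a slowly rotating quasiperiodic force decouples them at any amplitude. We then prove that the lattice can be removed from the response altogether. For any compact family of lattices that are modulated in all directions, in any dimension and with no symmetry assumed, a single zero-mean drive produces the same prescribed current in every member, up to a relative error $\delta$. The speed is at least a power of $\delta$. If the lattice depth is unknown, no drive can exceed another power of $\delta$.
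\end{abstract}

\maketitle

\section{Introduction}

A force with zero mean can carry a particle through a periodic potential \cite{reimann,hanggi}. In one dimension it only has to select a sign. In higher dimensions it must select a direction, and the lattice takes part in the choice. Symmetry can confine the current to a mirror axis \cite{denisov}. Otherwise the direction depends on the details of the potential, as seen with cold atoms \cite{lebedev} and colloids \cite{arzola}. In simulations it often locks to directions fixed by the substrate \cite{speer,mukho,mishra}.

Cubero and Renzoni \cite{cubero} proposed to reduce this dependence by driving the two axes with biharmonic forces of incommensurate frequencies. Using the functional expansion of Ref.~\cite{quintero}, they found $v_x\propto A_x^3$ and $v_y\propto A_y^3$ at leading order in the amplitudes. Three restrictions remain. The coupling returns at fifth order, through terms such as $A_x^3A_y^2$, and in their square lattice it spoils the control already at moderate amplitudes. The lattice must have mirror axes aligned with the forces. Finally, the two prefactors depend on the potential, so that the direction still needs calibration. To our knowledge, later work has explained or exploited the influence of the lattice \cite{arzola,mukho,mishra}, but has not removed it.

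Here we address all three restrictions, for the Langevin model of Ref.~\cite{cubero}. We first give a two-frequency drive that decouples the transverse directions at arbitrary amplitude. Our main result is a drive whose current, in both direction and magnitude, is independent of the lattice to any required accuracy. We also show that the best speed compatible with this accuracy lies between two powers of the error. All results are analytical, and the proofs are given in the appendices.

\section{Model and definitions}

We consider a particle of unit mass in $d$ dimensions,
\begin{equation}\label{eq:motion}
\ddot{\bm r}=-\alpha\dot{\bm r}-\nabla U(\bm r)+\bm F(t)+\bm\xi(t),
\qquad \langle\xi_i(t)\xi_j(t')\rangle=2D\,\delta_{ij}\,\delta(t-t'),
\end{equation}
with $\alpha,D>0$ and Gaussian noise. A \emph{drive} is a bounded, spatially uniform force $\bm F(t)$ with zero time average. It is fixed in advance, so there is no feedback. The current is
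\begin{equation}
\bm v=\lim_{t\to\infty}\langle\bm r(t)-\bm r(0)\rangle/t .
\end{equation}

A \emph{lattice} is a potential $U(\bm r)=\tilde U(B^{-1}\bm r)$, where $B$ is an invertible matrix and $\tilde U$ is a $C^2$ function with period one in each argument. We write $U=\sum_{\bm G}U_{\bm G}e^{i\bm G\cdot\bm r}$. The lattice is \emph{nondegenerate} if the vectors $\bm G$ with $U_{\bm G}\neq0$ span $\mathbb R^d$. This condition is necessary for steering, since a drive produces no current along a direction in which $U$ is constant.

All that is known about the lattice is that it belongs to a \emph{class} $\K$, by which we mean a compact set of pairs $(B,\tilde U)$, with the $C^2$ norm on $\tilde U$. One class consists of the rectangular, hexagonal and square potentials of Ref.~\cite{cubero}, in all orientations and with depths between two positive bounds. Classes may also contain oblique or chiral lattices and infinitely many unknown Fourier coefficients. Constants written $C$ may change from line to line. They depend only on $\K$, $\alpha$, $D$ and $d$ unless stated otherwise.

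\section{Control of transverse coupling at arbitrary amplitude}

Let $d=2$, and let $h(t)$ be a continuous periodic waveform with frequency $\omega$ and zero mean, for example
\begin{equation}\label{eq:bih}
h(t)=A[\cos\omega t+\cos(2\omega t+\phi)].
\end{equation}
We apply it along a slowly turning unit vector $\bm n(\theta)=(\cos\theta,\sin\theta)$,
\begin{equation}\label{eq:kepler}
\bm F(t)=h(t)\,\bm n(\theta(t)),\qquad \theta+u_x\sin\theta-u_y\cos\theta=\Omega t .
\end{equation}
The control parameter is the vector $\bm u$. We take $\omega/\Omega$ irrational, so that $\bm F$ is quasiperiodic with zero mean. The second equation, which is Kepler's, makes the time spent near the angle $\theta$ proportional to $1+\bm u\cdot\bm n(\theta)$. Time sharing between two constant forces was used for steering in Ref.~\cite{speer2}. The weighting chosen here makes the response linear and adapts it to any orientation of the lattice.

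Let $\bm J(\theta)$ be the current for a fixed angle. Denote the average over $\theta$ by an overbar, and set $\bm v_0=\overline{\bm J}$ and $M=\overline{\bm J\bm n^{T}}$.

\begin{theorem}\label{th:linear}
For every $U\in\K$, $|\bm u|\le1/2$ and $\Omega\le1$, the drive (\ref{eq:kepler}) gives
\begin{equation}\label{eq:linear}
|\bm v-\bm v_0-M\bm u|\le C\,\Omega ,
\end{equation}
where $C$ also depends on $h$. Moreover:

(a) If $U$ has two perpendicular mirror axes, then $\bm v_0=0$ and $M$ is diagonal in these axes.

(b) If $U$ has a mirror axis and a rotation symmetry of order $3$, $4$ or $6$, then $\bm v_0=0$ and $M$ is a multiple of the identity.

(c) Let $U$ be nondegenerate and let $h$ be given by Eq.~(\ref{eq:bih}). For all $\omega$ outside a discrete set, and all but two phases $\phi$, the matrix $M$ of the potential $sU$ is invertible for almost every depth $s$ and amplitude $A$.
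\end{theorem}

No expansion in $A$ is involved, and the signal $M\bm u$ stays finite as the error is reduced. In the rectangular lattice of Ref.~\cite{cubero} the limit $\Omega\to0$ gives $v_x=M_{xx}u_x$ and $v_y=M_{yy}u_y$ at every amplitude. This is the superposition principle sought there. In the hexagonal and square lattices the current is along $\pm\bm u$, whatever the orientation of the crystal. Changing the sign of $A$ reverses it.

\section{Control of transport in an unknown lattice}

For a general lattice the matrix $M$ is unknown. Our main result replaces it with a known number.

\begin{theorem}\label{th:blind}
Let $\K$ be a class of nondegenerate lattices in any dimension. There is an exponent $\gamma_1>0$ with the following property. For every $0<\delta\le1/2$ there are a vector waveform $\bm F_0(t)$ and a scalar waveform $g(t)$, with a common period and zero means, and a speed $\lambda\ge\delta^{\gamma_1}$, such that the drive
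\begin{equation}
\bm F(t)=\bm F_0(t)+g(t)\,\bm u
\end{equation}
produces a current satisfying
\begin{equation}\label{eq:blind}
|\bm v-\lambda\bm u|\le\delta\,\lambda\qquad\text{for all } U\in\K,\ |\bm u|\le1 .
\end{equation}
\end{theorem}

The waveforms and $\lambda$ are the same for all lattices in the class. The lattices need not be weak or symmetric, and the error bound covers the full nonlinear dynamics. The construction has three steps.

First, a fast component of the drive blurs the potential. Renormalization of a lattice by high-frequency driving is well known \cite{wickenbrock}. We design the blurring so that it either erases the lattice or leaves one Fourier component, whose phase we can shift. We do not know its amplitude or its exact wave vector.

Second, we expose the particle to short pulses of such components, with randomized phases. At lowest order, each pulse maps the mean momentum $\bar{\bm p}$ to a contribution proportional to $S\bar{\bm p}$. The matrix $S$ depends on the lattice, but it is positive definite, with eigenvalues in a known interval $[S_-,S_+]$. The response to $k$ pulses contains the power $S^k$.

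Third, we combine pulse sequences so as to isolate these powers and assemble the polynomial
\begin{equation}\label{eq:poly}
\mathbb 1-(\mathbb 1-S/S_+)^n=\sum_{k=1}^n(-1)^{k+1}\binom nk S_+^{-k}S^k .
\end{equation}
For $n$ of order $\log(1/\delta)$ this is close to the identity in every lattice of the class. Negative coefficients are obtained by reversing $\bm u$ during the corresponding sequence.

Cancelling an unknown parameter with a polynomial is the idea behind composite pulses and ensemble control of spins \cite{levitt,li}. We also borrow phase cycling from magnetic resonance \cite{bodenhausen}, and signed Richardson extrapolation as used in quantum error mitigation \cite{temme}. What is new is their realization for an unknown potential, by a uniform force alone and at a polynomial cost in speed.

The loss of speed as $\delta\to0$ cannot be avoided.

\begin{theorem}\label{th:limit}
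Fix a lattice $U$ and depths $0<s_1<s_2$. There are $C,\gamma_2>0$, independent of the drive, such that the following holds for $0\le\delta\le1/2$. If a drive gives $|\bm v-\bm w|\le\delta|\bm w|$ in all potentials $sU$ with $s_1\le s\le s_2$, for a fixed vector $\bm w$, then
\begin{equation}\label{eq:limit}
|\bm w|\le C\delta^{\gamma_2}.
\end{equation}
Prescribing only the direction has the same cost. If the current is within an angle $\delta$ of $(1,1)$ in all potentials $s\cos x+\cos y$ with $s_1\le s\le s_2$, then $|\bm v|\le C\delta^{\gamma_2}$.
\end{theorem}

Neither the amplitude nor the spectrum of the drive is restricted here. In particular, no nonzero current is exactly independent of the depth. For any nondegenerate class containing an interval of depths, the largest speed achievable in Eq.~(\ref{eq:blind}) therefore lies between $\delta^{\gamma_1}$ and $C\delta^{\gamma_2}$.

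\section{Conclusions}

The transverse coupling that reappears at fifth order in Ref.~\cite{cubero} can be suppressed at all amplitudes with two driving frequencies. With a more elaborate drive, the whole dependence of the current on the lattice can be made arbitrarily small. A power-law reduction of the speed is both sufficient and necessary for this.

The results concern classical particles at positive temperature. We have not matched the exponents $\gamma_1$ and $\gamma_2$. The drive of Theorem~\ref{th:blind} uses the values of the mass and the friction, and we have not bounded the amplitude and frequency of its fast component. It establishes what is possible in principle, while the drive (\ref{eq:kepler}) is the one suited to present experiments.

\appendix

\section{Estimates that are uniform in the drive}

All the processes below have the form
\begin{equation}\label{eq:sde}
d\bm z=\bm p\,dt,\qquad d\bm p=[-\alpha\bm p+\bm b(t,\bm z)]\,dt+\sqrt{2D}\,d\bm W .
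\end{equation}
Here $|\bm b|\le b_0$, and $\bm b$ is Lipschitz in $\bm z$ with the periodicity of a lattice in $\K$. Laws are taken modulo the lattice, with the norm $\|\mu\|=\int(1+\beta|\bm p|)\,d|\mu|$. Initial laws have finite norm. An additional bounded force $\bm b'$ is represented by the Girsanov weight
\begin{equation}\label{eq:girsanov}
Z=\exp\Big(\int\frac{\bm b'\cdot d\bm W}{\sqrt{2D}}-\int\frac{\bm b'\cdot\bm b'}{4D}\,dt\Big).
\end{equation}
This also defines the evolution for complex $\bm b'$. One has $\langle Z\rangle=1$ and $\langle|Z|^2\rangle\le\exp(C\int\sup_{\bm z}|\bm b'|^2dt)$. Finite-time averages are entire functions of any parameters on which $\bm b'$ depends linearly.

Convergence to a periodic state under periodic forcing is known \cite{joubaud}. We need constants that do not depend on the time dependence of $\bm b$, and obtain them by the method of Ref.~\cite{hairer}.

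\begin{lemma}\label{lem:mix}
There are $\beta,\varrho,C>0$ and $\Gamma<1$, depending on $\bm b$ only through $b_0$, such that every unit-time propagator $P_{\bm b}$ satisfies:

(i) $\|P_{\bm b}\mu\|\le\Gamma\|\mu\|$ if $\mu$ has zero total mass;

(ii) $\|(P_{\bm b+\bm b'}-P_{\bm b})\mu\|\le C\sup|\bm b'|\,\|\mu\|$ for complex $\bm b'$ with $\sup|\bm b'|\le1$.

In addition:

(iii) if $\sup|\bm b'|\le\varrho$, the mean displacement under $\bm b+\bm b'$ in a time $t\ge1$ is at most $Ct\|\mu_0\|$ in modulus.
\end{lemma}

\noindent\emph{Proof.} Solving for $\bm p$ gives $\langle|\bm p(1)|\rangle\le e^{-\alpha}|\bm p(0)|+K$, with $K$ depending on $b_0$. The norms of the laws therefore remain bounded in time. Put $w_0=4K/(1-e^{-\alpha})$.

For initial states $x$ with $|\bm p|\le w_0$, the free kernel $P_0\delta_x$ is a wrapped nondegenerate Gaussian. It dominates $\epsilon_0\pi$, where $\pi$ is the uniform probability on the states with $|\bm p|\le1$ and $\epsilon_0>0$ is uniform over $\K$. The density $Z_x$ of $P_{\bm b}\delta_x$ relative to $P_0\delta_x$ is a conditional mean of the Girsanov weight of $\bm b$. Jensen's inequality gives $\epsilon_0\int Z_x^{-1}d\pi\le e^{b_0^2/2D}$. Hence $Z_x\ge\epsilon_1:=\epsilon_0e^{-b_0^2/2D}/4$ on a set of $\pi$-measure at least $3/4$. Any two such kernels thus share a mass of at least $\epsilon=\epsilon_0\epsilon_1/2$.

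Choose $\beta=\epsilon/2K$. For distinct states $x,x'$ with $w=|\bm p|+|\bm p'|$, we have $\|\delta_x-\delta_{x'}\|=2+\beta w$ and
\begin{equation}
\|P_{\bm b}(\delta_x-\delta_{x'})\|\le
\begin{cases}2-\epsilon+\beta e^{-\alpha}w,& w\le w_0,\\ 2+\beta(1+e^{-\alpha})w/2,& w>w_0.\end{cases}
\end{equation}
Both bounds are at most $\Gamma(2+\beta w)$ for some $\Gamma<1$. Integrating over the positive and negative parts of $\mu$ proves (i) for real measures. The complex case follows because $\|\mu\|$ is a fixed multiple of the average of $\|\mathrm{Re}(e^{i\varphi}\mu)\|$ over $\varphi$.

Part (ii) follows from the Cauchy--Schwarz inequality, since over a unit time $\langle|Z-1|^2\rangle\le C\sup|\bm b'|^2$ and $\langle(1+|\bm p|)^2\rangle\le C(1+|\bm p(0)|)^2$.

For (iii), let $\mu_j$ be the unperturbed law at time $j$, and $\mu_j+\Delta_j$ the perturbed one. The measure $\Delta_j$ has zero mass, so $\|\Delta_{j+1}\|\le(\Gamma+C\varrho)\|\Delta_j\|+C\varrho\|\mu_j\|$. For small $\varrho$ these norms stay bounded by $C\|\mu_0\|$. By Cauchy--Schwarz again, each unit of time then contributes at most $C\|\mu_0\|$ to the displacement. \hfill$\square$

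\medskip
By (i) and (ii), the law approaches a periodic one for a periodic drive, and a continuous function of the two phases for the drive (\ref{eq:kepler}). The currents in Theorems~\ref{th:linear} and \ref{th:blind} therefore exist and do not depend on the initial law. Since the mean momentum is bounded, $\alpha\bm v$ equals the time-averaged mean force exerted by the lattice.

We will also use the free generator $L_0=\bm p\cdot\nabla_{\bm z}-\alpha\bm p\cdot\nabla_{\bm p}+D\nabla_{\bm p}^2$. Define $\chi(t)=(1-e^{-\alpha t})/\alpha$ for $t>0$, and $\chi(t)=0$ otherwise. Then
\begin{equation}\label{eq:free}
e^{tL_0}e^{i(\bm k\cdot\bm z+\bm q\cdot\bm p)}=e^{i(\bm k\cdot\bm z+\bm q_t\cdot\bm p)}\,e^{-D\int_0^t\bm q_{t'}\cdot\bm q_{t'}dt'},\qquad \bm q_t=\bm q\,e^{-\alpha t}+\bm k\,\chi(t).
\end{equation}
\emph{Free equilibrium} means that $\bm z$ is uniform in the cell and $\bm p$ is an independent centered Gaussian with variance $D/\alpha$ per component.

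\section{Proof of Theorem~\ref{th:linear}}

For fixed $\theta$, let $\mu^\theta_t$ be the periodic law. Its mean momentum $\bm j(\theta,t)$ has time average $\bm J(\theta)$. Fix $t$, and compare the true evolution with the one in which the angle is frozen at $\theta(t)$.

Since $|\dot\theta|\le2\Omega$, the forces differ by at most $C\Omega\ell$ during the $\ell$th unit interval before $t$. Replace the propagators one at a time. By Lemma~\ref{lem:mix}(ii), each replacement creates a zero-mass measure of norm at most $C\Omega\ell$. (If the forces differ by more than one, this bound is trivial.) The measure is then contracted $\ell-1$ times, so
\begin{equation}
\limsup_{t\to\infty}\|\mu_t-\mu_t^{\theta(t)}\|\le C\Omega\sum_{\ell\ge1}\ell\,\Gamma^{\ell-1}\le C\Omega .
\end{equation}
The same argument shows that $\bm j$ is Lipschitz in $\theta$. The mean momentum, averaged over one period of $h$, is therefore $\bm J(\theta(t))+O(\Omega)$. Averaging over $t$ with $\Omega\,dt=(1+\bm u\cdot\bm n)\,d\theta$ gives Eq.~(\ref{eq:linear}).

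Suppose that an orthogonal matrix $O$ leaves $U$ invariant up to a translation. It maps the process driven along $\bm n$ to the one driven along $O\bm n$. Hence $O\bm v_0=\bm v_0$ and $OM=MO$, which gives (a) and (b).

For (c), Lemma~\ref{lem:mix}(iii) and Vitali's theorem show that $M$ is real analytic in $(s,A)$, and that Taylor coefficients commute with the long-time limit. It suffices to show that $\det M$ does not vanish identically.

Let $y(t)$ be a periodic solution of $\ddot y+\alpha\dot y=h/A$, with harmonic amplitudes $y_1,y_2>0$. Set $\bm z=\bm r-Ay(t)\bm n$ and start from free equilibrium. Perturbation theory in $s$, with Eq.~(\ref{eq:free}), gives
\begin{equation}
\alpha\bm J=-s^2\sum_{\bm G}|U_{\bm G}|^2G^2\,\bm G\int_0^\infty dt'\,\chi(t')\,e^{-G^2\Sigma(t')}\,\big[\sin(A\,\bm G\cdot\bm n\,\Delta y)\big]_t+O(s^3).
\end{equation}
Here $\Sigma(t')=D[t'-\chi(t')]/\alpha^2$, $\Delta y=y(t)-y(t-t')$, and $[\cdot]_t$ is the average over $t$. We have $[\Delta y]_t=0$ and
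\begin{equation}
[\Delta y^3]_t=6y_1^2y_2\sin(\phi-\phi_0)\sin^2(\omega t'/2)\sin\omega t' ,
\end{equation}
where $\phi_0$ depends only on $\omega$ and $\alpha$. Using $\overline{(\bm G\cdot\bm n)^3\bm n}=3G^2\bm G/8$, the coefficient of $s^2A^3$ in $M$ is
\begin{equation}
\frac{3y_1^2y_2\sin(\phi-\phi_0)}{8\alpha}\sum_{\bm G}|U_{\bm G}|^2G^4\,\bm G\bm G^T\int_0^\infty dt'\,\chi(t')\,e^{-G^2\Sigma(t')}\sin^2(\omega t'/2)\sin\omega t' .
\end{equation}
The integrals are $O(G^{-5})$, because $\Sigma\ge\min(t',t'^2)/C$. The sum therefore converges and is analytic in $\omega$ near the real axis. Divided by $\omega^3$, it tends to a positive definite matrix as $\omega\to0$, by dominated convergence and nondegeneracy. Its determinant thus has only isolated zeros. There are no terms of lower order in $s$, nor of order $s^2$ and lower order in $A$, so (c) follows.

\section{Proof of Theorem~\ref{th:blind}}

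\subsection{Filtering the lattice}

For a probability measure $\nu$, write $U_\nu(\bm z)=\int U(\bm z+\bm y)\,\nu(d\bm y)$.

\begin{lemma}\label{lem:dither}
Let $\nu_t$ and $g(t)$ be piecewise constant with a common period, and let $|g|\le1$. For each $\epsilon>0$ there is a smooth $\bm R(t)$ with the same period and the following property. For all $U\in\K$ and $|\bm u|\le1$, the current under $\bm F=\ddot{\bm R}+\alpha\dot{\bm R}+g\bm u$ is within $\epsilon$ of the current of Eq.~(\ref{eq:sde}) with $\bm b_{\rm eff}=g\bm u-\nabla U_{\nu_t}$.
\end{lemma}

\noindent\emph{Proof.} The forces $\nabla U$ are uniformly bounded and uniformly Lipschitz on $\K$. Each of the finitely many measures $\nu$ can thus be replaced by a finite sum of point masses, with a uniform error in $\nabla U_\nu$ as small as we wish. Take a smooth loop that starts and ends at rest at the origin, stays at each point for the corresponding fraction of time, and moves quickly in between. We can arrange that the loop average of $\nabla U(\bm z+\cdot)$ is within $\epsilon'$ of $\nabla U_\nu(\bm z)$ for all $\bm z$ and $U$. Let $\bm R$ run through this loop $N$ times in each interval where $\nu_t=\nu$.

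The coordinate $\bm z=\bm r-\bm R$ has the same current as $\bm r$. It obeys Eq.~(\ref{eq:sde}) with $\bm b=g\bm u-\nabla U(\bm z+\bm R)$, whose bound does not depend on $\bm R$.

Run this process and the effective one over a time span $T$, from the same state and with the same noise. Each loop lasts $O(1/N)$. The running integral of $\bm b-\bm b_{\rm eff}$ along the effective path therefore has a mean supremum of at most $C_T(\epsilon'+1/N)$. Gronwall's inequality gives a bound of the same form for the difference of the mean displacements.

By Lemma~\ref{lem:mix}(i), changing the initial law changes a mean displacement by at most $C$, for any $T$. Summing over consecutive spans, the currents differ by at most $C/T+C_T(\epsilon'+1/N)$. Choose first $T$, and then $\epsilon'$ and $N$. \hfill$\square$

\medskip
By compactness and nondegeneracy there are $\kappa,\kappa'>0$ with two properties. In each lattice of $\K$, distinct reciprocal vectors are at least $\kappa$ apart. Also, $\sum_{G\le\kappa'}|U_{\bm G}|^2\bm G\bm G^T$ is positive definite, uniformly on $\K$.

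Take a nonzero Schwartz function $E$ whose Fourier transform is supported in $k<\kappa/2$. Let $\nu_0$ be the normalized convolution of $|E|^2$ with $(1+|\bm y|)^{-d-1}$. Its Fourier transform vanishes for $k\ge\kappa$, so $U_{\nu_0}$ is constant: this measure erases every lattice in $\K$. Its density is at least $(1+|\bm y|)^{-d-1}/C$.

Cover the shell $\kappa\le k\le\kappa'$ by finitely many balls of radius $\kappa/8$, centered in the shell and labeled by $m$. Let $\zeta_m$ be smooth, equal to one on the $m$th ball, and supported in the concentric ball of radius $\kappa/4$. Its support contains at most one reciprocal vector $\bm G_m$, and does not contain the origin. Define a real Schwartz function $H_{m,\varphi}$ by
\begin{equation}
\int H_{m,\varphi}(\bm y)\,e^{i\bm k\cdot\bm y}d\bm y=e^{i\varphi}\zeta_m(\bm k)+e^{-i\varphi}\zeta_m(-\bm k).
\end{equation}
It has zero integral. There is thus an $a_0\in(0,1/8]$ such that $\nu=\nu_0+aH_{m,\varphi}$ is a probability density for all $|a|\le a_0$, $m$ and $\varphi$. Up to a constant,
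\begin{equation}\label{eq:wave}
U_\nu(\bm z)=a\rho_m\cos(\bm G_m\cdot\bm z+\varphi+\arg U_{\bm G_m}),\qquad \rho_m=2|U_{\bm G_m}|\,\zeta_m(\bm G_m).
\end{equation}
We set $\rho_m=0$ if the support contains no reciprocal vector. With $[\cdot]_m$ the uniform average over $m$, define
\begin{equation}\label{eq:S}
S=\frac{e^{-\alpha}}{32}\big[\rho_m^2G_m^2\,\bm G_m\bm G_m^T\big]_m .
\end{equation}
Every reciprocal vector in the shell has $\zeta_m=1$ for some $m$. Hence $S_-\mathbb 1\le S\le S_+\mathbb 1$, with constants $0<S_-<S_+$ common to all of $\K$.

\subsection{Pulse sequences}

Let $\psi(x)=1$ on $[0,1/2)$, $\psi(x)=-1$ on $[1/2,1]$, and $\psi(x)=0$ elsewhere. With $\iint$ denoting integration over $0<x_1<x_2<1$,
\begin{equation}\label{eq:psi}
\int\psi=0,\qquad \iint\psi(x_1)\psi(x_2)(x_2-x_1)^2=-\Big(\int x\psi\Big)^2=-\frac1{16}.
\end{equation}

A \emph{sequence} of order $k$ starts from free equilibrium at time $-1$. During $[-1,0]$ the lattice is erased and the force $\eta\bm u$ is applied. During $[j-1,j]$, for $j=1,\dots,k$, the only applied potential is (\ref{eq:wave}) with $a=a_j\psi((t-j+1)/\tau)$, where $0<\tau<1$. The labels $m_j$ and phases $\varphi_j$ are independent and uniformly distributed. Let $\bm I(\bm a,\tau,\eta)$ be the mean total impulse of the lattice force.

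By Eq.~(\ref{eq:girsanov}), $\bm I$ is entire in $\bm a$ and in the vector $\eta\bm u$. It is bounded by $C^k$ for complex $|a_j|,|\eta|\le1$. It is even in each $a_j$, since a change of sign amounts to shifting $\varphi_j$ by $\pi$. It is odd in $\eta$, since inverting $\bm z$, $\bm p$ and the noise only reflects the uniformly distributed phases in Eq.~(\ref{eq:wave}). This last property needs no symmetry of $U$. For $|\eta|\le1/2$ we therefore have
\begin{equation}\label{eq:eta}
\bm I=\eta\,X(\bm a,\tau)\,\bm u+O(C^k|\eta|^3),
\end{equation}
where the matrix $X$ is entire in $\bm a$ and bounded by $C^k$ for $|a_j|\le1$.

\begin{lemma}\label{lem:power}
The Taylor coefficient $X_k(\tau)$ of $a_1^2\cdots a_k^2$ in $X$ extends holomorphically to $|\tau|\le1$. There it is bounded by $C^k$, and
\begin{equation}\label{eq:power}
X_k(\tau)=e^{\alpha}\chi(1)\,S^k\,\tau^{4k}+O(\tau^{4k+1}).
\end{equation}
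\end{lemma}

\noindent\emph{Proof.} The phase of each pulse is uniform and independent of the past. Each step therefore acts linearly on the characteristic function $\Phi(\bm q)=\langle e^{i\bm q\cdot\bm p}\rangle$, whatever the law of $\bm z$.

Drop the label $m$, and absorb $\arg U_{\bm G}$ in $\varphi$. During a step $0\le t\le1$, the generator is $L_0+a\psi(t/\tau)V$, with $V=\rho\sin(\bm G\cdot\bm z+\varphi)\,\bm G\cdot\nabla_{\bm p}$. On plane waves,
\begin{equation}
Ve^{i(\bm k\cdot\bm z+\bm q\cdot\bm p)}=\frac{\rho\,\bm G\cdot\bm q}{2}\sum_{\sigma=\pm1}\sigma\,e^{i\sigma\varphi}\,e^{i((\bm k+\sigma\bm G)\cdot\bm z+\bm q\cdot\bm p)} .
\end{equation}
The order $a^2$ of the Duhamel series contains $e^{t_1L_0}Ve^{(t_2-t_1)L_0}Ve^{(1-t_2)L_0}$, where $t_i=\tau x_i$. The average over $\varphi$ forces the two signs $\sigma$ to be opposite. By Eq.~(\ref{eq:free}), the coefficient of $a^2$ in one step is the operator
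\begin{equation}\label{eq:T}
(\T\Phi)(\bm q)=-\frac{\tau^2}{4}\Big[\rho^2\sum_{\sigma=\pm1}\iint\psi(x_1)\psi(x_2)\,\big(\bm G\cdot\bm Q(t_1)\big)\big(\bm G\cdot\bm Q(t_2)\big)\,e^{-D\int_0^1\bm Q\cdot\bm Q\,dt}\,\Phi(\bm Q(0))\Big]_m ,
\end{equation}
where
\begin{equation}
\bm Q(t)=\bm q\,e^{-\alpha(1-t)}+\sigma\bm G\,[\chi(t_2-t)-\chi(t_1-t)].
\end{equation}

Splitting the integral in the exponent at $t_1$ and $t_2$ shows that the exponent, $\bm Q(0)$, $\bm Q(t_1)$ and $\bm Q(t_2)$ all extend to entire functions of $\tau$. For $|\tau|\le1$ we have $|\bm Q(0)|\le e^{-\alpha}|\bm q|+C$. A sufficiently large ball in $\mathbb C^d$ is thus mapped strictly inside itself. On the bounded holomorphic functions on that ball, $\T$ is an operator holomorphic in $|\tau|\le1$, with norm at most $C$. The remainders below are understood in operator norm.

We claim that $\T=O(\tau^4)$. In the integrand, $\sigma$ always multiplies a quantity of order $\tau$. The sum over $\sigma$ is therefore twice the value at $\sigma=0$, plus $O(\tau^2)$. At $\sigma=0$, the dependence on $x_1,x_2$ is only through $e^{\alpha\tau(x_1+x_2)}$. The integral of this factor is $\frac12(\int\psi e^{\alpha\tau x}dx)^2=O(\tau^2)$, by Eq.~(\ref{eq:psi}). With the prefactor $\tau^2$, this proves the claim.

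Next let $\bar{\bm p}(\Phi)=-i\nabla\Phi(0)$. The factor $\bm G\cdot\bm Q(t_2)$ vanishes at $\bm q=0$, so the gradient must act on it. This gives
\begin{equation}\label{eq:grad}
\bar{\bm p}(\T\Phi)=\frac{i\tau^2}{4}\Big[\rho^2G^2\bm G\iint\psi(x_1)\psi(x_2)\,e^{-\alpha(1-t_2)}\chi(t_2-t_1)\,e^{-D\int_0^1\bm Q\cdot\bm Q\,dt}\sum_{\sigma}\sigma\,\Phi(\bm Q(0))\Big]_m ,
\end{equation}
evaluated at $\bm q=0$. The last exponential is then independent of $\sigma$ and equals $1+O(\tau)$. The sum equals $2i\tau(x_2-x_1)\,\bm G\cdot\bar{\bm p}(\Phi)+O(\tau^2)$. From Eqs.~(\ref{eq:S}) and (\ref{eq:psi}),
\begin{equation}
\bar{\bm p}(\T\Phi)=\tau^4S\,\bar{\bm p}(\Phi)+O(\tau^5).
\end{equation}
The coefficient $\mathcal I\Phi$ of $a^2$ in the mean impulse of a step is Eq.~(\ref{eq:grad}) without the damping factor $e^{-\alpha(1-t_2)}$. It is also bounded and holomorphic in $\tau$, and $\mathcal I\Phi=\tau^4e^{\alpha}S\,\bar{\bm p}(\Phi)+O(\tau^5)$.

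At time zero the momentum is Gaussian with mean $\eta\chi(1)\bm u$. The derivative of its characteristic function at $\eta=0$ is
\begin{equation}
\Phi'(\bm q)=i\chi(1)\,(\bm q\cdot\bm u)\,e^{-D\bm q\cdot\bm q/2\alpha},\qquad \bar{\bm p}(\Phi')=\chi(1)\bm u .
\end{equation}
Only the impulse of the last step depends on $a_k$. Hence $X_k\bm u=\mathcal I\,\T^{k-1}\Phi'$, which is bounded by $C^k$. Each of its $k$ operators starts at order $\tau^4$, and at that order multiplies $\bar{\bm p}$ by $S$, with one extra factor $e^\alpha$ from $\mathcal I$. This proves Eq.~(\ref{eq:power}). \hfill$\square$

\subsection{Isolating the powers of $S$}

We use a standard interpolation estimate.

\begin{lemma}\label{lem:extract}
Let $x_i=a_0i/N$ for $i=1,\dots,N$, and let $\ell\ge0$. There are real weights $c_i$ with $\sum|c_i|\le4^\ell(3/a_0)^N$ such that, for every holomorphic $Y(x)=\sum_jY_jx^j$ bounded by one on $|x|\le1$,
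\begin{equation}
\Big|Y_\ell-\sum_ic_iY(x_i)\Big|\le2\cdot4^\ell\,2^{-N}.
\end{equation}
\end{lemma}

\noindent\emph{Proof.} Let $c_i$ be the coefficient of $x^\ell$ in the $i$th Lagrange basis polynomial. On $|x|=1/4$, Hermite's contour formula bounds the interpolation error by $\frac43(3/7)^N$. On the same circle, the moduli of the basis polynomials sum to at most
\begin{equation}
\Big(\frac{3N}{8a_0}\Big)^{N-1}\sum_{i=1}^N\frac1{(i-1)!\,(N-i)!}\le\Big(\frac3{a_0}\Big)^N .
\end{equation}
Cauchy's estimate gives both claims. \hfill$\square$

\medskip
Choose $n\le C\log(1/\delta)$ such that $(1-S_-/S_+)^n\le\delta/4$. The polynomial (\ref{eq:poly}) is then within $\delta/4$ of the identity. The moduli of its coefficients sum to at most $(1+1/S_+)^n\le\delta^{-C}$.

For $k\le n$, the matrix $X_k(\tau)$ is the coefficient of $a^{2k}$ in
\begin{equation}\label{eq:incl}
\sum_{\mathcal E\subseteq\{1,\dots,k\}}(-1)^{k-|\mathcal E|}X(a\bm 1_{\mathcal E},\tau),
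\end{equation}
where $\bm 1_{\mathcal E}$ is the indicator vector of $\mathcal E$. Indeed, only monomials containing every $a_j$ survive this sum, and $X$ is even in each $a_j$.

Apply Lemma~\ref{lem:extract} to $X_k(\tau)$ with $\ell=4k$, which yields $S^k$ by Lemma~\ref{lem:power}. At each of the resulting real nodes $\tau$, apply it again to the function (\ref{eq:incl}) of $a$, with $\ell=2k$. Both functions are bounded by $C^n$. In each application, an accuracy equal to any fixed power of $\delta$ requires $N=O(\log(1/\delta))$, and so a total weight of at most $\delta^{-C}$. We choose the second accuracy to absorb the weights of the first.

The outcome is a finite list of sequences, labeled by $i$, with orders at most $n$ and amplitudes in $[0,a_0]$. Their real weights $c_i$ satisfy
\begin{equation}\label{eq:combo}
\Big\|\sum_ic_iX(\bm a^{(i)},\tau^{(i)})-\mathbb 1\Big\|\le\frac\delta2,\qquad c_*:=\sum_i|c_i|\le\delta^{-C},
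\end{equation}
for every $U\in\K$. Neither the list nor the weights depend on $U$.

\subsection{Assembling the drive}

Use the force $\eta_i\bm u$ in sequence $i$, where $\eta_i=\eta\,\mathrm{sgn}\,c_i$, and call its mean impulse $\bm I_i$. Take $\eta$ to be a sufficiently high fixed power of $\delta$. Then Eqs.~(\ref{eq:eta}) and (\ref{eq:combo}) give
\begin{equation}\label{eq:mix}
\Big|\sum_i\frac{|c_i|}{c_*}\bm I_i-\frac{\eta}{c_*}\bm u\Big|\le\frac{5\delta}{8}\,\frac{\eta}{c_*}.
\end{equation}

We now remove the randomness. The impulses are bounded and Lipschitz in the phases, uniformly in $U$ and $\bm u$. We can therefore replace the phase averages by Riemann sums, and the probabilities $|c_i|/c_*$ by rationals, with an error of at most $\delta\eta/8c_*$. The average in Eq.~(\ref{eq:mix}) becomes a plain average over a finite list of deterministic sequences, with repetitions.

Run through this list periodically, giving each entry a slot of the same length $T_0$. A slot begins with the force $-\eta_i\bm u$ for a unit time, continues with a force-free wait, and ends with the sequence. The lattice is erased outside the pulses. This defines $\nu_t$ and $g(t)$, and $g$ has zero mean.

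By Lemma~\ref{lem:mix}(i), each sequence starts within $C\Gamma^{T_0-n}$ of free equilibrium. Its impulse is bounded by $Cn$. A length $T_0=O(\log(1/\delta))$ thus makes the resulting error at most $\delta\eta/8c_*$.

The current of the effective process is the mean impulse per slot divided by $\alpha T_0$. It is within $7\delta\lambda/8$ of $\lambda\bm u$, where
\begin{equation}
\lambda=\frac{\eta}{\alpha\,c_*T_0}\ge\delta^{\gamma_1}
\end{equation}
for a suitable $\gamma_1$. The length of the list affects the period of the drive, but not $\lambda$. Finally, apply Lemma~\ref{lem:dither} with $\epsilon=\delta\lambda/8$, and set $\bm F_0=\ddot{\bm R}+\alpha\dot{\bm R}$. This force has zero mean because $\bm R$ is periodic, and Eq.~(\ref{eq:blind}) follows.

\section{Proof of Theorem~\ref{th:limit}}

Given any drive, solve $\ddot{\bm R}+\alpha\dot{\bm R}=\bm F$ from rest. Then $\dot{\bm R}$ is bounded and $\bm R(t)/t\to0$. The coordinate $\bm z=\bm r-\bm R$ has the same current as $\bm r$, and obeys Eq.~(\ref{eq:sde}) with $\bm b=-s\nabla U(\bm z+\bm R(t))$. The bound on this force does not involve the drive.

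The finite-time velocities $\langle\bm z(t)-\bm z(0)\rangle/t$ are entire in $s$. By Lemma~\ref{lem:mix}(iii), they are bounded on a complex neighborhood $\mathcal N$ of $[0,s_2]$. Both $\mathcal N$ and the bound are independent of $t\ge1$ and of the drive. By Montel's theorem, a subsequence converges to a bounded holomorphic function $\bm v(s)$. This function equals the current on $[s_1,s_2]$, and $\bm v(0)=0$ because the particle is then free.

Suppose $\bm w\ne0$. Since $\delta\le1/2$, we have $|\bm w|\le2|\bm v(s_1)|\le C$. The function $Y(s)=\bm w\cdot[\bm w-\bm v(s)]/|\bm w|$ is therefore bounded by $C$ on $\mathcal N$. It is bounded by $\delta|\bm w|$ on $[s_1,s_2]$, and $Y(0)=|\bm w|$.

Let $\vartheta\in(0,1)$ be the harmonic measure of $[s_1,s_2]$ in $\mathcal N\setminus[s_1,s_2]$, seen from $s=0$. The two-constants theorem \cite{ransford}, which is the maximum principle for $\log|Y|$, gives
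\begin{equation}
|\bm w|\le(\delta|\bm w|)^{\vartheta}\,C^{1-\vartheta}.
\end{equation}
This is Eq.~(\ref{eq:limit}) with $\gamma_2=\vartheta/(1-\vartheta)$.

For the potential $s\cos x+\cos y$ the two coordinates evolve independently, so $v_y$ does not depend on $s$. If $\delta\le1/8$, the condition on the angle implies $|v_x(s)-v_y|\le3\delta|v_y|$ on $[s_1,s_2]$. The first part, applied in one dimension with $w=v_y$, then bounds $|v_y|$ and hence $|\bm v|$. For larger $\delta$ the claim follows from $\alpha|\bm v|\le\sup|\nabla(s\cos x+\cos y)|$.

\end{document}
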